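\documentclass[a4paper]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defprop}[theorem]{Definition-Proposition}
\newtheorem{observation}[theorem]{Observation}

\newcommand\defn[1]{{\bf #1}}
\newcommand\F{\mathbb{F}}
\newcommand\Z{\mathbb{Z}}
\newcommand\N{\mathbb{N}}
\newcommand\Pet{\mathsf{P}}
\newcommand\X{\mathsf{X}}
\newcommand\Stop{\mathrm{Stop}}
\DeclareMathOperator{\nxt}{next}
\DeclareMathOperator{\step}{step}
\DeclareMathOperator{\west}{west}
\DeclareMathOperator{\south}{south}

\begin{document}

\title{The general nowhere-zero flow problem is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

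\begin{abstract}
Many of the central statements about flows on graphs have a common form: for a certain finite subset $B$ of an abelian group, every bridgeless graph has a flow with all values in $B$.
Examples include the 6-flow theorem and the 5-flow, Berge--Fulkerson and 5-cycle double cover conjectures.
On planar graphs, the Four Color Theorem decides every statement of this form.
Jaeger's Petersen coloring conjecture, refuted in 2026, would have done the same on all graphs for the groups $\F_2^k$.
We prove that no decision procedure exists.
The problem is $\Pi^0_1$-complete, both for subsets of $\F_2^k$ and for finite sets of integers.
The same holds for coloring all bridgeless cubic graphs by a given partial Steiner triple system, and for typing all unitless linear lambda terms from a given set of types.
The proof combines a compression theorem, which lets a flow of bounded dimension carry arbitrary locally checkable data, with a rigidity theorem, which prevents a suitably marked grid from being folded onto the 3-edge-cuts of another graph.
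\end{abstract}

\section{Introduction}
\label{sec:intro}

Tutte introduced nowhere-zero flows as a way of asking map coloring questions about graphs that need not be drawn in the plane \cite{Tutte1954}.
Much of the subject that grew from this idea fits into one framework, set out by Jaeger \cite{Jaeger1988}.
Let $B=-B$ be a finite set of nonzero elements of an abelian group.
A \emph{$B$-flow} on an oriented graph assigns an element of $B$ to each edge so that Kirchhoff's law holds at each vertex; its existence does not depend on the orientation.
Call $B$ \emph{universal} if every bridgeless graph has a $B$-flow.
Table~\ref{table:instances} lists some well-known instances of the question that we call the general nowhere-zero flow problem: \emph{which sets are universal?}

\begin{table}[h]
\begin{center}
\small
\begin{tabular}{l|l|l}
{\bf group} & {\bf set $B$} & {\bf the statement that $B$ is universal}\\
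\hline\hline
$\F_2^3$ & nonzero vectors & 8-flow theorem \cite{Jaeger1979}\\
$\Z$ & $\pm1,\dots,\pm5$ & 6-flow theorem \cite{Seymour1981}\\
\hline
$\Z$ & $\pm1,\dots,\pm4$ & Tutte's 5-flow conjecture\\
$\F_2^5$ & vectors of weight two & 5-cycle double cover conjecture\\
$\F_2^6$ & vectors of weight four & Berge--Fulkerson conjecture\\
\hline
$\F_2^6$ & edges of the Petersen graph, modulo cuts & Petersen coloring conjecture (false \cite{Goedgebeur2026,Putman2026})
\end{tabular}
\end{center}
\caption{Some instances of the general nowhere-zero flow problem (cf.~\cite{Jaeger1988}).}
\label{table:instances}
\end{table}

In the plane the question has a complete answer.
A flow on a plane graph is the same as a labeling of its faces by group elements, up to translation, with each edge receiving the difference across it.
A $B$-flow on the tetrahedron therefore supplies four elements whose differences lie in $B$.
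By the Four Color Theorem \cite{AppelHaken1977}, every bridgeless planar graph then has a $B$-flow.
Jaeger's Petersen coloring conjecture promised an equally simple answer for all graphs, at least when $B\subseteq\F_2^k$: it is equivalent to saying that such a $B$ is universal as soon as the Petersen graph has a $B$-flow.
Counterexamples to the conjecture were found in 2026 \cite{Goedgebeur2026,Putman2026}, and one may ask what criterion should take its place.
We show that no effective criterion can.

\begin{theorem}\label{thm:main}
Each of the following problems is $\Pi^0_1$-complete, and hence undecidable.
\begin{enumerate}
\item Given $k$ and $B\subseteq\F_2^k\setminus\{0\}$, does every bridgeless graph have a $B$-flow?
\item Given a finite set $S$ of positive integers, does every bridgeless graph have an orientation and an integer flow with all values in $S$?
\item (For any fixed $n\ge4$.) Given $k$ and $B=-B\subseteq\Z_n^k\setminus\{0\}$, does every bridgeless graph have a $B$-flow?
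\item Given a partial Steiner triple system, can the edges of every bridgeless cubic graph be colored by its points so that the colors at each vertex form a triple?
\end{enumerate}
\end{theorem}

\noindent
In particular, if ZFC is consistent then some statement obtained from the 5-flow conjecture by replacing $\{1,2,3,4\}$ with another finite set is true but unprovable in ZFC.
The sets we construct are enormous, and the theorem does not bear on the truth or provability of any particular conjecture in the table.

Our starting point was Zeilberger's theory of linear typings as flows \cite{Z2016,Z2018}.
There, bridgeless 3-valent maps become linear lambda terms without closed subterms, and a flow theorem becomes the assertion that a finite type system accepts every such term.
From that point of view it is natural to ask whether the assertion can be checked mechanically.
Corollary~\ref{cor:typing} says that it cannot.

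The closest earlier work concerns the comparison of graphs by their flows.
DeVos, Ne\v set\v ril and Raspaud \cite{DNR2007} developed Jaeger's approach into a theory of flow-continuous maps.
\v S\'amal \cite{Samal2017} embedded every countable poset into the cycle-continuous order, using snarks glued along 3-cuts as rigid gadgets, and our markers are built in the same spirit.
Ma, Mattiolo, Steffen and Wolf \cite{MMSW} showed that if the Petersen graph does not color all bridgeless cubic graphs, then no finite set of bridgeless cubic graphs does.
This excludes one kind of decision procedure, but not algorithms in general.
Problem (4) was studied by Kr\'al' et al.~\cite{Kral2009}, after Holroyd and \v Skoviera \cite{HS2004} had shown that the answer is yes for every Steiner triple system with more than three points.

The last step of our proof is the familiar simulation of a machine on a grid.
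Two obstacles stand in its way.
First, a flow is an awkward medium for a computation: two edges at a vertex determine the third, so its values cannot be chosen locally.
Yet when the machine runs forever, we have to produce a $B$-flow on \emph{every} bridgeless graph.
Second, a flow cannot tell a vertex from any other 3-edge-cut, and a grid can be folded onto the 3-edge-cuts of a much smaller graph.
For instance, any edge-3-coloring folds the hexagonal lattice onto a single vertex.

Section~\ref{sec:cuts} collects the facts we need about 3-edge-cuts.
Section~\ref{sec:labels} removes the first obstacle, by a compression theorem which also gives a flow analogue of the restricted dualities of \cite{HH1993,NOdM2008}.
Section~\ref{sec:rigid} removes the second.
It uses the failure of the Petersen coloring conjecture, as any proof of Theorem~\ref{thm:main}(1) must either use or establish.
Section~\ref{sec:undecidable} gives the reduction and its consequences.
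All proofs are in Appendix~\ref{sec:proofs}.

\section{The elementary theory of 3-cuts}
\label{sec:cuts}

\subsection{Background: cuts, flows, patterns}

Graphs are finite unless stated otherwise, and may have loops and parallel edges.
For a set $U$ of vertices of $G=(V,E)$, the \defn{cut} $\delta(U)$ is the set of edges with exactly one end in $U$.
A \emph{$j$-cut} is a cut with $j$ edges.
A graph is \emph{$j$-edge-connected} if $|\delta(U)|\ge j$ whenever $\emptyset\ne U\ne V$.
We call a graph \defn{solid} if it is cubic and 3-edge-connected.
The only solid graph that is not simple is $\Theta$, which has two vertices and three parallel edges.
The \emph{star} of a vertex is the set of its edges.

Until Section~\ref{sec:consequences}, all flows take values in vector spaces over $\F_2$.
Orientations are then irrelevant, and a flow is a function on edges that sums to zero over every cut.
The cuts form a subspace of $\F_2^E$, and we write $F[G]$ for the quotient.
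For connected $G$ its dimension is the \defn{rank} $|E|-|V|+1$.
The next two statements are standard.

\begin{lemma}\label{lem:expand}
Every 3-edge-connected graph of rank at least two can be obtained by contracting edges in a solid graph of the same rank.
\end{lemma}

\begin{corollary}\label{cor:solid}
A set $B\subseteq\F_2^k\setminus\{0\}$ is universal iff every solid graph has a $B$-flow.
\end{corollary}

\noindent
It is convenient to put graphs and sets of flow values in one category.

\begin{definition}
A \defn{pattern} is a finite set of \emph{edges} together with a set of three-element subsets, called \emph{triples}.
Its \emph{size} is the number of edges plus the number of triples.
A \defn{morphism} of patterns is a function on edges that maps each triple onto a triple.
\end{definition}

\noindent
We regard a solid graph $G$ as the pattern whose triples are \emph{all} of its 3-cuts.
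We regard a set $Q\subseteq\F_2^k\setminus\{0\}$ as the pattern whose triples are its three-element subsets with sum zero.
Three nonzero vectors with sum zero are distinct, so a morphism $G\to Q$ is exactly a $Q$-flow on $G$.
Likewise, a morphism $G\to\Theta$ is exactly a proper edge-3-coloring.

The \defn{sum} of sets $Q_1,\dots,Q_n\subseteq\F_2^k\setminus\{0\}$ is the subset of $(\F_2^k)^n$ obtained by placing $Q_i$ in the $i$th direct summand and taking the union.
Every triple of the sum lies in one summand, which gives the following.

\begin{observation}\label{obs:sum}
A flow on a connected loopless cubic graph with values in the sum of $Q_1,\dots,Q_n$ takes all its values in a single $Q_i$.
\end{observation}

\subsection{Shores and pieces}

Let $G=(V,E)$ be solid.
A \defn{shore} is a set $U\subseteq V$ with $|\delta(U)|=3$, so each 3-cut has two complementary shores.
A solid graph is \defn{prime} if it has at least four vertices and all of its 3-cuts are stars.

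\begin{lemma}\label{lem:cross}
For any shores $U$ and $W$, one of $U\cap W$, $U\setminus W$, $W\setminus U$ and $V\setminus(U\cup W)$ is empty.
\end{lemma}

\noindent
One consequence will be used twice.
If a 3-cut $T$ is not a star, then contracting one or the other of its shores gives two smaller solid graphs $G_1$ and $G_2$.
Their edge sets intersect in $T$, and the 3-cuts of $G$ are those of $G_1$ together with those of $G_2$.

\begin{defprop}\label{prop:pieces}
Let $U$ be a shore with $|U|\ge2$.
The maximal shores properly contained in $U$ are called its \defn{children}.
They partition $U$.
Contracting each child and $V\setminus U$ to single vertices gives a prime graph, the \defn{piece} of $U$, which we root at the vertex $V\setminus U$.
The isomorphism class of this rooted graph is the \defn{type} of $U$.

Conversely, suppose that $V$ is partitioned into shores whose contraction gives a prime graph, and let $R$ be one of the parts.
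Then the other parts are the children of $V\setminus R$.
\end{defprop}

\subsection{Two rigid graphs}

The Petersen graph $\Pet$ is prime, has girth five, and is a smallest solid graph with no morphism to $\Theta$.
Its automorphism group is transitive on ordered stars.
Every morphism $G\to\Pet$ maps stars onto stars, and so is a \emph{Petersen coloring} of $G$.
We rely on two known results.

\begin{theorem}[Putman \cite{Putman2026}]\label{thm:putman}
There is a 3-edge-connected cubic graph on 112 vertices with no Petersen coloring.
\end{theorem}

\begin{theorem}[Poto\v cnik, Spiga and Verret {\cite[\S2]{PSV2013}}]\label{thm:census}
Every connected simple cubic vertex-transitive graph on at most 1280 vertices is hamiltonian, except for the Petersen graph, the Coxeter graph and their truncations.
\end{theorem}

\noindent
Both were established by computer.
For the first, Goedgebeur et al.~\cite{Goedgebeur2026} give counterexamples on 52 vertices with a proof by hand, and these would serve equally well.

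Fix once and for all a solid graph $\X$ that has no morphism to $\Pet$, and has as few vertices as possible.
We never need to know which graph it is.

\begin{proposition}\label{prop:X}
The graph $\X$ is prime, and has two vertices $x_0$ and $x_1$ that are not related by any automorphism.
\end{proposition}

\noindent
Minimality makes both $\Pet$ and $\X$ rigid, in the following sense.
(For maps that send stars to stars, compare \cite{Mkrtchyan2013,MMSW}.)

\begin{proposition}\label{prop:rigid}
Let $Y$ be $\Pet$ or $\X$, and let $\phi:Y\to G$ be a morphism to a solid graph.
Then $V(G)$ has a partition into shores $R_y$, indexed by the vertices $y$ of $Y$, such that $\delta(R_y)$ is the image of the star of $y$, and such that $y\mapsto R_y$ is an isomorphism from $Y$ to the graph obtained by contracting the parts.
\end{proposition}

\section{Flows that carry labels}
\label{sec:labels}

\subsection{Thin sets of edges}

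\begin{definition}
A set $D$ of edges of a 3-edge-connected graph is \defn{thin} if every nonempty cut has at least two edges outside $D$, and every cut with exactly two edges outside $D$ has at most two edges in $D$.
\end{definition}

\noindent
A subset of a thin set is thin, and deleting a thin set leaves a 2-edge-connected graph.

\begin{proposition}\label{prop:thin}
The edges of any 3-edge-connected graph can be partitioned into at most 81 thin sets.
\end{proposition}

\noindent
With only the first condition in the definition, and with nine sets, this is a theorem of DeVos, Johnson and Seymour \cite{DJS}.
To obtain the second condition we combine the cactus of minimum cuts \cite{DKL1976} with a sweep used by Keszegh to color points with respect to bottomless rectangles \cite{Keszegh2012}.

\subsection{Edge colorings can be realized by flows}

Two edges of a 2-edge-connected graph are \emph{in series} if they are equal or form a 2-cut.
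This is an equivalence relation, and a flow is constant on its classes.
There is no other restriction on what a flow of bounded dimension can record.
Edge colorings in this section need not be proper.

\begin{lemma}\label{lem:record}
Let $\tau$ be a coloring of the edges of a 2-edge-connected graph with $m$ colors, constant on series classes.
Then there is a nowhere-zero flow $h$ with values in $\F_2^{243m+3}$ such that $h(y)=h(z)$ implies $\tau(y)=\tau(z)$.
\end{lemma}

\noindent
Recording colors is not enough to enforce rules on them.
A flow with few values has many zero sums among the values of unrelated edges, and these become triples of its image.
The next proposition ensures that such accidents create no new combinations of colors.

\begin{proposition}\label{prop:linearize}
Let $c$ be a coloring of the edges of a solid graph $G$ with $m$ colors, and put $k=81m(243\cdot4^m+4)$.
Then $G$ has a nowhere-zero flow $f$ with values in $\F_2^k$ such that, for all edges $x,y,z$:
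\begin{enumerate}
\item if $f(x)=f(y)$ then $c(x)=c(y)$;
\item if $f(x)+f(y)+f(z)=0$ then $G$ has a 3-cut $\{x',y',z'\}$ with $c(x')=c(x)$, $c(y')=c(y)$ and $c(z')=c(z)$.
\end{enumerate}
\end{proposition}

\subsection{The compression theorem}

To pass from single triples to larger patterns, we use the method by which Ne\v set\v ril and Ossona de Mendez construct restricted dualities \cite{NOdM2008}.
The empty graph has \emph{tree-depth} zero, and a graph has tree-depth at most $p$ if each component has a vertex whose deletion leaves a graph of tree-depth at most $p-1$.

\begin{theorem}[{\cite[Chs.~5 and 7]{NOdM2012}}]\label{thm:ltd}
For all $q$ and $p$ there is an $N$ with the following property.
The vertices of any simple graph containing no subdivision of $K_q$ can be colored with $N$ colors so that any $p$ color classes together induce a subgraph of tree-depth at most $p$.
\end{theorem}

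\noindent
For a solid graph $G$, let $\Gamma(G)$ be the simple graph whose vertices are the edges and the 3-cuts of $G$, and which is the union of the cliques $\{T,x,y,z\}$ over all 3-cuts $T=\{x,y,z\}$.

\begin{lemma}\label{lem:K8}
The graph $\Gamma(G)$ contains no subdivision of $K_8$.
\end{lemma}

\begin{theorem}[Compression]\label{thm:compress}
For every $p$ there is a computable function $k_p$ with the following property.
Let $G$ be a solid graph, and let $\ell$ label its 3-cuts by elements of a set of size $s$.
Then there are a set $Q\subseteq\F_2^{k_p(s)}\setminus\{0\}$ and a labeling $\lambda$ of its triples by values of $\ell$, such that:
\begin{enumerate}
\item $G$ has a $Q$-flow;
\item for every pattern $\Pi$ of size at most $p$ and every morphism $\psi:\Pi\to Q$, there is a morphism $\phi:\Pi\to G$ with $\ell(\phi(t))=\lambda(\psi(t))$ for all triples $t$ of $\Pi$.
\end{enumerate}
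\end{theorem}

\noindent
Thus any local rule obeyed by $\ell$ on $G$ is also obeyed by $\lambda$ on $Q$, whose dimension is independent of $G$.
Without labels we obtain the following duality, which will not be needed later.

\begin{corollary}\label{cor:duality}
For every finite set $\mathcal F$ of solid graphs there are $k$ and $B\subseteq\F_2^k\setminus\{0\}$ such that a solid graph $G$ has a $B$-flow iff no member of $\mathcal F$ has a morphism to $G$.
\end{corollary}

\section{Marked graphs cannot be folded}
\label{sec:rigid}

Throughout this section $G=(V,E)$ is an arbitrary solid graph.

\subsection{Heights, marks and markers}

By Proposition~\ref{prop:X} we have three distinct types at our disposal: $(\X,x_0)$, $(\X,x_1)$, and $\Pet$ with any root.

\begin{definition}\label{defn:marks}
A shore has \defn{height} $0$ if its type is $(\X,x_1)$.
It has height $h\ge1$ if all its children have height $h-1$, and its type is $\Pet$ for odd $h$ and $(\X,x_0)$ for even $h$.
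A shore has \defn{mark} $i\ge1$ if its type is $\Pet$, the three children adjacent to the root have height $6$, and the other six children have height $6+2i$.
\end{definition}

\noindent
By induction on size, a shore has at most one height, and hence at most one mark.
A 3-cut is \emph{marked} if at least one of its shores has a mark.

Marks can be forced by patterns.
To \emph{attach} a rooted prime graph $(Y,y)$ to a triple $t$ of a pattern, add a disjoint copy of $Y$ and identify the star of $y$ with $t$.
The other stars of $Y$ are the \emph{new} triples.
(To make the identification definite, we fix an ordering of each star of $\Pet$ and $\X$, and suppose that $t$ is ordered.)
A \emph{tower of height $0$} is built on $t$ by attaching $(\X,x_1)$.
A tower of height $h\ge1$ is built by attaching $\Pet$ for odd $h$ or $(\X,x_0)$ for even $h$, and then building a tower of height $h-1$ on each new triple.
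The \defn{$i$th marker} is built by attaching $\Pet$, and then building towers of height $6$ on the three new triples that meet $t$ and of height $6+2i$ on the other six.

\begin{lemma}\label{lem:marker}
If the $i$th marker has been built on a triple $t$, then any morphism from the resulting pattern to $G$ sends $t$ to a 3-cut having a shore with mark $i$.
\end{lemma}

\begin{definition}
A \defn{marked graph} is a simple graph $H$ of maximum degree at most three, with a positive integer assigned to each vertex as its mark.
Its pattern $H^\sharp$ is obtained by adding dangling edges until each star has three elements, taking the stars (in some specified order) as triples, and building on each star the marker named by its vertex.
\end{definition}

\begin{lemma}\label{lem:realize}
If the marked graph $H$ is connected, bridgeless and cubic, then the edges of $H^\sharp$ are the edges of a connected bridgeless cubic graph $H^+$ in which every triple of $H^\sharp$ is a cut.
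\end{lemma}

\subsection{Short cycles cannot pass through a mark}

Say that a 3-cut is \defn{inside} a shore $U$ if one of its shores is a proper subset of $U$.
The \emph{descendants} of a marked shore $U$ are its children and, recursively, the children of descendants of positive height.
Descendants of height $0$ are called the \defn{cells} of $U$.
They partition $U$.

\begin{lemma}\label{lem:deep}
If a marked 3-cut is inside a marked shore $U$, then one of its shores is contained in a cell of $U$.
\end{lemma}

\noindent
A route that enters $U$ by one edge and leaves by another must visit many cells.
A short closed chain of marked cuts is therefore obliged to retrace its steps.

\begin{lemma}\label{lem:parity}
Let $T_1,\dots,T_n$ be marked 3-cuts with $n<64$, and let $e_i\in T_i\cap T_{i+1}$, with indices taken modulo $n$.
Let $U$ be a marked shore and $a\in\delta(U)$.
Then there are an even number of indices $i$ such that $e_i=a$ and exactly one of $T_i$ and $T_{i+1}$ is inside $U$.
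\end{lemma}

\subsection{Neighbors are determined by the target}

\begin{definition}\label{defn:next}
Let $U$ be a marked shore, and let $a\in\delta(U)$ have ends $a^-\in U$ and $a^+\notin U$.
By Lemma~\ref{lem:cross}, the shores containing $a^-$ but not $a^+$ form a chain $\mathcal C$.
Call $W,W'\in\mathcal C$ \emph{separated} if there is a marked shore $Z$ with $a\in\delta(Z)$ such that exactly one of $\delta(W)$ and $\delta(W')$ is inside $Z$.
We define $\nxt(U,a)$ to be the complement of the largest member of $\mathcal C$ that is not separated from $U$.
\end{definition}

\noindent
This definition refers only to $G$.
Nevertheless it controls every morphism into $G$ from a small marked graph.
Call an edge of a marked graph \defn{braced} if it is the only common edge of some two cycles.

\begin{theorem}[Rigidity]\label{thm:rigidity}
Let $H$ be a marked graph with fewer than 64 vertices and pairwise distinct marks, and let $\phi:H^\sharp\to G$ be a morphism.
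For each vertex $v$ of $H$, choose a shore $U_v$ that has the mark of $v$ and whose cut is the image of the star of $v$.
\begin{enumerate}
\item If $e=uv$ is braced, then $U_v=\nxt(U_u,\phi(e))$.
\item If two edges at $u$ are braced, then $V\setminus U_u$ has no mark.
\end{enumerate}
\end{theorem}

\section{Universality is undecidable}
\label{sec:undecidable}

\subsection{Computing on the hexagonal lattice}

We present computations as generalized Pascal triangles (cf.~\cite{Korec1985}).

\begin{definition}
A \defn{scheme} is a finite set $\Sigma$ with a binary operation $*$, an element $\#$, and a subset $\Stop$.
Its \emph{entries} $\alpha(i,j)$, for $i,j\ge0$, are defined by
$$\alpha(i,j)=\alpha(i-1,j)*\alpha(i,j-1),$$
where $\alpha(-1,j)$ and $\alpha(i,-1)$ are read as $\#$.
The scheme \defn{halts} if some entry lies in $\Stop$.
\end{definition}

\begin{lemma}\label{lem:scheme}
From a Turing machine one can compute a scheme that halts iff the machine halts on the blank tape.
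\end{lemma}

The infinite hexagonal lattice has vertices $b(i,j)$ and $w(i,j)$ for $i,j\in\Z$, with $w(i,j)$ adjacent to $b(i,j)$, $b(i-1,j)$ and $b(i,j-1)$.
We order its stars in a translation-invariant way.
Its hexagons are
\begin{equation}\tag{hex}\label{eq:hex}
b(i,j),\ w(i+1,j),\ b(i+1,j),\ w(i+1,j+1),\ b(i,j+1),\ w(i,j+1).
\end{equation}
The \emph{address} of a vertex consists of its letter ($b$ or $w$) and its two coordinates modulo 4.
Its two \emph{flags} are the truth values of $i=0$ and $j=0$.
We number the possible combinations of an address and two flags, and use these numbers as marks.

For $i,j\ge0$, the \defn{window} $\Omega(i,j)$ is the marked graph induced on the 32 vertices with coordinates $(i+s,j+t)$, where $-2\le s,t\le1$.
Its vertices have distinct addresses.
Each window is a translate, with the same marks, of one of the 49 windows with $i,j\le6$.

\begin{definition}\label{defn:lawful}
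Fix a scheme and a symbol $\bot\notin\Sigma$.
A labeling $\lambda$ of the triples of a pattern $\Pi$ by $\Sigma\cup\{\bot\}$ is \defn{lawful} if the following holds for all $i,j\ge0$ and every morphism $\psi:\Omega(i,j)^\sharp\to\Pi$.
Write $\lambda_{x,y}$ for the label of the image of the star of $b(x,y)$, and put
$$
\sigma=\begin{cases}\#&\text{if }i=0\\ \lambda_{i-1,j}&\text{if }i>0,\end{cases}
\qquad\qquad
\sigma'=\begin{cases}\#&\text{if }j=0\\ \lambda_{i,j-1}&\text{if }j>0.\end{cases}
$$
If neither $\sigma$ nor $\sigma'$ is $\bot$, then $\lambda_{i,j}=\sigma*\sigma'$.
\end{definition}

\noindent
In an arbitrary pattern, these rules may combine labels from unrelated places and force values that the scheme never produces.
Rigidity prevents this in a graph.
It plays the part that functional dependencies play in undecidability proofs for Datalog \cite{AH1988}.

\begin{proposition}\label{prop:lawful}
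Every solid graph has a lawful labeling in which each label is $\bot$ or an entry of the scheme.
\end{proposition}

\subsection{The reduction}

Let $p$ be the largest size of a pattern $\Omega(i,j)^\sharp$.
This is an absolute constant.
Given a scheme, put $k=k_p(|\Sigma|+1)$, and call a set $Q\subseteq\F_2^k\setminus\{0\}$ \defn{safe} if it has a lawful labeling with no label in $\Stop$.
Let $B_\Sigma$ be the sum of all the safe sets.
Only 49 windows have to be checked, so $B_\Sigma$ can be computed from the scheme by exhaustive search.

\begin{theorem}\label{thm:reduction}
The set $B_\Sigma$ is universal iff the scheme does not halt.
\end{theorem}

\subsection{Integer flows, unprovability and linear typings}
\label{sec:consequences}

Other groups are reached by orienting each coordinate of a binary flow.

\begin{proposition}\label{prop:lift}
Let $B\subseteq\F_2^k\setminus\{0\}$, and let $\tilde B$ be the set of vectors in $\{-1,0,1\}^k$ that reduce modulo 2 to an element of $B$.
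Let $\pi$ be a homomorphism from $\Z^k$ to an abelian group, whose kernel contains no nonzero vector of $\{-3,\dots,3\}^k$.
Then $\pi(\tilde B)$ is universal iff $B$ is universal.
\end{proposition}

\noindent
Theorem~\ref{thm:main} follows from these two results, and has the usual logical consequences.

\begin{corollary}\label{cor:logic}
For a finite set $S$ of positive integers, write $\pm S$ for $S\cup-S$.
\begin{enumerate}
\item Among sets with $\pm S$ not universal, the number of edges of a smallest bridgeless graph without a $\pm S$-flow is not bounded by any computable function of $\max S$.
\item For every consistent, recursively axiomatized extension of Peano arithmetic or ZFC, there is an $S$ such that $\pm S$ is universal but the theory does not prove this.
\end{enumerate}
\end{corollary}

Finally we return to lambda calculus.
The group $\F_2^k$, with $a\multimap b=a+b$ and the discrete order, is a symmetric imploid in the sense of \cite{Z2018}.
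A typing of a linear term assigns elements of $\F_2^k$ to its variables, and gives $T_1(T_2)$ and $\lambda x.T_1$ the sum of the types of their two constituents.
A term is \emph{unitless} if it has no closed subterm.

\begin{corollary}\label{cor:typing}
It is $\Pi^0_1$-complete to decide, given $k$ and $B\subseteq\F_2^k\setminus\{0\}$, whether every unitless linear lambda term with one free variable has a typing in which all subterms have types in $B$.
\end{corollary}

\noindent
For planar terms the same problem is decidable, by the argument from the Four Color Theorem given in the introduction.
The markers make our graphs highly non-planar, and we do not know what happens on a fixed surface of large genus.

\appendix

\section{Proofs of results}
\label{sec:proofs}

\section*{Section 2}

\begin{proof}[Proof of Lemma~\ref{lem:expand}]
Let $H$ be such a graph.
All its degrees are at least three.
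Suppose that $v$ has degree at least four.
We first find two edge-disjoint cycles through $v$.
Each loop at $v$ is such a cycle, and each component of $H-v$ supplies one, since it receives at least three edges from $v$.
So we may assume that $v$ has no loop and that $H-v$ is connected.
Attach four of the edges at $v$, as separate leaves, to a spanning tree of $H-v$.
Any four leaves of a tree can be paired by two edge-disjoint paths, and these give the two cycles.

Now split $v$ into $v'$ and $v''$, giving $v'$ one half-edge from each cycle and $v''$ all the others, and add an edge $v'v''$.
There are three edge-disjoint paths from $v'$ to $v''$, and any cut not separating them is a cut of $H$.
So the new graph is 3-edge-connected.
It has the same rank, and $\sum_u(\deg u-3)$ has decreased by one.
Repeat until the graph is cubic.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:solid}]
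Suppose that every solid graph has a $B$-flow, so that in particular $B\ne\emptyset$.
It is enough to treat a connected bridgeless graph $G$.
If $\{e,e'\}$ is a 2-cut, then any flow on the bridgeless graph $G/e$ extends to $G$, and the extension has the same value on $e$ as on $e'$.
By induction we may therefore assume that $G$ is 3-edge-connected.
If its rank is at most one, it is a vertex with at most one loop.
Otherwise, restrict a $B$-flow on the solid graph given by Lemma~\ref{lem:expand}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cross}]
Write $d(U)=|\delta(U)|$.
Counting edges gives $d(U\cap W)+d(U\cup W)\le6$ and $d(U\setminus W)+d(W\setminus U)\le6$.
If none of the four sets were empty, all four terms would equal three.
But $\delta(U)$ is the symmetric difference of $\delta(U\cap W)$ and $\delta(U\setminus W)$, so it would have even size.
\end{proof}

\begin{proof}[Proof of Definition-Proposition~\ref{prop:pieces}]
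Singletons are shores, so the children cover $U$.
Two intersecting shores contained in $U$ are nested, by Lemma~\ref{lem:cross}, so the children are disjoint.
There are at least two of them.
The piece is therefore a solid graph with at least three vertices, and hence at least four.
The shore of one of its 3-cuts that avoids the root corresponds to a shore of $G$ which is a union of children.
By maximality, this is $U$ or a single child.
So the piece is prime.

For the converse, each part other than $R$ is a shore properly contained in $V\setminus R$, and so lies in a child of $V\setminus R$.
Each child is thus a union of parts, omitting at least two of them.
Since the contracted graph is prime, it is a single part.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:X}]
There is a morphism $\Theta\to\Pet$, so $\X$ is not edge-3-colorable, and in particular $\X\ne\Theta$.
Suppose that $\X$ has a 3-cut $T$ that is not a star.
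By minimality, both graphs obtained by contracting a shore of $T$ have morphisms to $\Pet$.
After composing one with an automorphism of $\Pet$, they agree on $T$.
Together they give a morphism $\X\to\Pet$, a contradiction.
Thus $\X$ is prime.

By Theorem~\ref{thm:putman}, $\X$ has at most 112 vertices.
Hamiltonian cubic graphs and the Coxeter graph are edge-3-colorable, the two truncations are not prime, and $\X\not\cong\Pet$.
By Theorem~\ref{thm:census}, $\X$ is not vertex-transitive.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rigid}]
Put $Y'=\Theta$ if $Y=\Pet$, and $Y'=\Pet$ if $Y=\X$.
A solid graph of rank $r$ has $2r-2$ vertices, so $Y$ has least rank among solid graphs with no morphism to $Y'$.

Let $H$ be obtained from $G$ by contracting all edges outside the image of $\phi$.
It is 3-edge-connected, and its cuts are the cuts of $G$ contained in that image.
So $\phi$ maps every star of $Y$ onto a 3-cut of $H$, and induces a surjective linear map $F[Y]\to F[H]$.
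Since $H$ has a 3-cut, it has at least two vertices and rank at least two.
By Lemma~\ref{lem:expand} it is a contraction of a solid graph $H'$ of the same rank.
Cuts of $H$ are cuts of $H'$, so $\phi$ is a morphism $Y\to H'$.
Hence $H'$ has no morphism to $Y'$, and its rank is at least that of $Y$.
It follows that $F[Y]\to F[H]$ is an isomorphism.

Two distinct edges of $Y$ with the same image would now form a 2-cut of $Y$.
So $\phi$ is a bijection $E(Y)\to E(H)$, under which cuts correspond exactly to cuts.
The two graphs have equally many edges and equal rank, hence equally many vertices.
As $H$ is 3-edge-connected, it must be cubic and loopless.
Every star of $H$ corresponds to a 3-cut of $Y$, which is a star because $Y$ is prime.
Distinct vertices of $H$ have distinct stars, so $\phi$ is induced by an isomorphism $Y\cong H$.
Take $R_y$ to be the set of vertices of $G$ contracted to the image of $y$.
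\end{proof}

\section*{Section 3}

\begin{proof}[Proof of Proposition~\ref{prop:thin}]
Let $H$ be the graph.
Loops lie in no cut and can be ignored.
We partition the edges into three sets, then each of these into three, and then each of those into nine.

\emph{Step 1.}
Doubling every edge gives a 6-edge-connected graph, which has three edge-disjoint spanning trees \cite{NW1961,Tutte1961}.
Each edge of $H$ is missing from one of the corresponding trees of $H$.
So $E(H)$ can be partitioned into three sets, each disjoint from some spanning tree.

\emph{Step 2.}
Let $D_1$ be disjoint from a spanning tree, which we root.
Each non-tree edge $x$ has a tree path joining its ends, made of at most two \emph{branches} descending from a top vertex.
We color the non-tree edges with three colors, in order of nondecreasing depth of their top vertices.
For each branch $\beta$ of $x$, look at the lowest edge of $\beta$ that lies on the path of an earlier non-tree edge, if there is one, and choose such an earlier edge $x_\beta$.
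Give $x$ a color different from those of the at most two chosen edges.
The top of $x_\beta$ is at least as high as that of $x$, so its path also contains all higher edges of $\beta$.
Thus it contains every edge of $\beta$ that lies on an earlier path.

Every tree edge $e$ lies on the paths of at least two non-tree edges, by 3-edge-connectivity.
Let $x$ be the last of them, with $e$ on its branch $\beta$.
Then $e$ lies on the paths of $x$ and $x_\beta$, which have different colors.
So if $D_2$ is the intersection of $D_1$ with a color class, then $H-D_2$ contains the tree and has a cycle through each of its edges.
That is, $H-D_2$ is 2-edge-connected.

\emph{Step 3.}
We claim that the vertices can be linearly ordered so that every 2-cut of $H-D_2$ has a side which is an interval.
In $H-D_2$, identify all pairs of vertices that are not separated by a 2-cut.
The result is connected and bridgeless, has the same 2-cuts, and has no two vertices joined by three edge-disjoint paths.
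Its blocks are therefore cycles, and it has an Euler tour.
The tour crosses each 2-cut exactly twice.
Ordering the vertices by first visit, with identified vertices placed consecutively, proves the claim.

Each edge of $D_2$ now has a left end and a right end.
List these edges in order of their left ends, breaking ties arbitrarily.
Activate them one at a time in nonincreasing order of their right ends.
When an edge is activated, give it one of three colors, different from the colors of the nearest active edges before and after it in the list.
At all times, consecutive active edges have different colors.
Given an interval $J$, consider the time at which the active edges are exactly those whose right end lies to the right of $J$.
The edges leaving $J$ to the right are the active edges with left end in $J$, and these are consecutive.
So if there are at least two of them, they do not all have the same color.
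Construct a second coloring symmetrically for edges leaving to the left.

Let $D\subseteq D_2$ be one of the nine classes determined by the two colorings.
Every nonempty cut of $H$ has at least two edges outside $D_2$, and hence outside $D$.
Suppose that a cut has exactly two edges outside $D$.
These form a 2-cut of $H-D_2$, so the cut is $\delta(J)$ for an interval $J$, and all of its edges in $D_2$ belong to $D$.
At most one of them leaves $J$ to the right, and at most one to the left.
So $D$ is thin.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:record}]
Let $H$ be the graph.
If $\{e,e'\}$ is a 2-cut, a solution for $H/e$ extends to $H$ with $h(e)=h(e')$.
It remains a solution because $\tau(e)=\tau(e')$.
So assume that $H$ is 3-edge-connected.
By Proposition~\ref{prop:thin}, its edges can be partitioned into at most $81m$ thin sets $D$ on which $\tau$ is constant.
Every bridgeless graph has a nowhere-zero $\F_2^3$-flow \cite{Jaeger1979}.
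Applied to $H-D$, this gives an $\F_2^3$-flow on $H$ that vanishes exactly on $D$.
Let $h$ be the tuple of all these flows together with one nowhere-zero $\F_2^3$-flow on $H$, padded with zero coordinates.
The value $h(y)$ determines the set $D$ containing $y$, and hence $\tau(y)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:linearize}]
Partition the edges into at most $81m$ thin sets $D$ on which $c$ is constant.
For each $D$ we define two flows on $G$.
Since $G-D$ contains a spanning tree, there is an $\F_2$-flow $g_D$ equal to $1$ on all of $D$, namely the sum of the fundamental cycles of the edges of $D$.
For an edge $y\notin D$, put
$$\tau_D(y)=\{\,(c(z),g_D(z)) \mid z \text{ is in series with } y \text{ in } G-D\,\}.$$
This takes at most $4^m$ values, and is constant on the series classes of the 2-edge-connected graph $G-D$.
Let $h_D$ be the flow on $G-D$ given by Lemma~\ref{lem:record} for $\tau_D$, extended by zero on $D$.
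Let $f$ be the tuple of all the $g_D$ and $h_D$, padded to dimension $k$.
It is nowhere zero because $g_D=1$ on $D$.
The set containing an edge $x$ is the unique $D$ with $h_D(x)=0$, which proves (1).

For (2), let $D$ contain $x$.
Then $h_D(y)=h_D(z)$ and $g_D(y)+g_D(z)=1$.
By the first equation, both or neither of $y$ and $z$ lie in $D$.
By the second, they do not both lie in $D$.
So neither does, and $\tau_D(y)=\tau_D(z)$.
Hence some $z'$ in series with $y$ in $G-D$ has $c(z')=c(z)$ and $g_D(z')=g_D(z)$.
In particular $z'\ne y$, so $\{y,z'\}$ is a cut of $G-D$.
The corresponding cut of $G$ is $\{y,z'\}\cup D'$ with $D'\subseteq D$, and $|D'|\le2$ because $D$ is thin.
Summing $g_D$ over this cut shows that $|D'|$ is odd.
So $D'=\{x'\}$ with $c(x')=c(x)$, and $\{x',y,z'\}$ is the required 3-cut.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:K8}]
Use induction on the size of $G$.
If every 3-cut is a star, then $\Gamma(G)$ has maximum degree at most six.
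Otherwise, by the remark after Lemma~\ref{lem:cross}, $\Gamma(G)$ is the union of $\Gamma(G_1)$ and $\Gamma(G_2)$ for smaller solid graphs, and these intersect in a clique on four vertices.
In a subdivision of $K_8$, any two branch vertices are joined by seven internally disjoint paths.
So all the branch vertices lie on one side, say in $\Gamma(G_1)$.
Replacing each excursion out of $\Gamma(G_1)$ by an edge of the clique gives a subdivision of $K_8$ in $\Gamma(G_1)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:compress}]
We begin with a standard fact about tree-depth (cf.~\cite[Ch.~6]{NOdM2012}).
There is a computable function $\kappa$ such that any simple graph of tree-depth at most $p$, with vertices labeled from a set of size $s$, has a label-preserving endomorphism whose image has at most $\kappa(p,s)$ vertices.
This is trivial for $p=0$.
For $p>0$, delete from each component a vertex $v$ as in the definition of tree-depth, and record adjacency to $v$ in the labels of the other vertices.
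By induction, the component maps to an induced subgraph of itself with at most $1+\kappa(p-1,2s)$ vertices.
The number of isomorphism classes of labeled graphs of that size is computable.
It remains to map all these subgraphs onto one representative of each class that occurs.

Let $N\ge p$ be given by Theorem~\ref{thm:ltd} for $q=8$, and let $c_0$ be a corresponding coloring of $\Gamma(G)$.
Label each 3-cut $T$ by $\ell(T)$, and all the edges of $G$ by one further label.
For each set $I$ of $p$ colors, let $\Gamma_I$ be the subgraph of $\Gamma(G)$ induced by those colors.
Choose a label-preserving endomorphism $\rho_I$ of $\Gamma_I$ as above, and number the vertices of its image by distinct integers from $1$ to $\kappa(p,s+1)$.

For an edge $x$ of $G$, let $c(x)$ consist of $c_0(x)$ and, for every $I\ni c_0(x)$, the number of $\rho_I(x)$.
The number $m$ of possible values is computable from $s$.
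Apply Proposition~\ref{prop:linearize} to $c$.
Let $k_p(s)$ be the resulting dimension, $f$ the flow, and $Q$ its image.
Then (1) holds.
By part (1) of that proposition there is a function $\bar c$ on $Q$ with $\bar c\circ f=c$.
By part (2), for each triple $u$ of $Q$ we can choose a 3-cut $T_u$ and a bijection $u\to T_u$ carrying $\bar c$ to $c$.
Put $\lambda(u)=\ell(T_u)$.

Let $\psi:\Pi\to Q$ be as in (2).
For each edge $e$ of $\Pi$, choose an edge $x_e$ of $G$ with $f(x_e)=\psi(e)$.
Since $\Pi$ has size at most $p$, some set $I$ of $p$ colors contains $c_0(x_e)$ for all edges $e$ and $c_0(T_{\psi(t)})$ for all triples $t$.
Define $\phi(e)=\rho_I(x_e)$.

Consider a triple $t=\{e_1,e_2,e_3\}$ of $\Pi$, and write $T=T_{\psi(t)}=\{y_1,y_2,y_3\}$ with $c(y_i)=c(x_{e_i})$.
By the definition of $c$, each $y_i$ lies in $\Gamma_I$ and $\rho_I(y_i)=\phi(e_i)$.
The vertices $T,y_1,y_2,y_3$ form a clique of $\Gamma_I$, so their images form a clique with the same labels.
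Thus $\rho_I(T)$ is a 3-cut, and the $\phi(e_i)$ are its three edges.
So $\phi$ is a morphism, and $\ell(\phi(t))=\ell(\rho_I(T))=\ell(T)=\lambda(\psi(t))$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:duality}]
Let $p$ bound the sizes of the members of $\mathcal F$.
Let $B$ be the sum of all $Q\subseteq\F_2^{k_p(1)}\setminus\{0\}$ that receive no morphism from a member of $\mathcal F$.
By Observation~\ref{obs:sum}, no member of $\mathcal F$ maps to $B$, so none maps to a solid graph with a $B$-flow.
Conversely, if none maps to $G$, then the set $Q$ given by Theorem~\ref{thm:compress} is one of the summands.
\end{proof}

\section*{Section 4}

\begin{proof}[Proof of Lemma~\ref{lem:marker}]
Let $\phi$ be the morphism.
We show by induction that if a tower of height $h$ is built on $t$, then $\phi(t)$ has a shore of height $h$.
Let $(Y,y)$ be the graph attached to $t$, and apply Proposition~\ref{prop:rigid} to the restriction of $\phi$ to $Y$.
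By Definition-Proposition~\ref{prop:pieces}, $V\setminus R_z$ has type $(Y,z)$ for every vertex $z$ of $Y$, and the children of $U=V\setminus R_y$ are the $R_z$ with $z\ne y$.
This settles $h=0$.

For $h\ge1$ and $z\ne y$, one of $R_z$ and $V\setminus R_z$ has height $h-1$ by induction.
The piece of a shore of even height is $\X$, and that of a shore of odd height is $\Pet$.
So a shore of height $h-1$ cannot have piece $Y$.
Hence $R_z$ has height $h-1$, and $U$ has height $h$.
The same argument applies to the marker itself, where $Y=\Pet$ and all the towers have even height.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:realize}]
Each time $(Y,y)$ is attached to the star of a vertex $v$, replace $v$ by $Y-y$, joining the three edges at $v$ to the corresponding neighbors of $y$.
All old cuts remain cuts, and the new triples are stars, so the process can continue.
Since $Y$ is 3-connected, $Y-y$ is 2-connected.
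The graph therefore stays connected and bridgeless.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:deep}]
Let $W\subsetneq U$ be a shore that is not contained in a cell.
We show that neither $W$ nor $V\setminus W$ has a mark.
The smallest descendant containing $W$ has positive height.
It equals $W$, since otherwise one of its children would contain $W$.
So all children of $W$ have the same height, and $W$ has no mark.

Let $W'$ be the parent of $W$, which is $U$ or a descendant, and suppose that $V\setminus W$ has a mark.
By Definition-Proposition~\ref{prop:pieces}, the piece of $V\setminus W$ is the piece of $W'$ rerooted at $W$.
So this piece is $\Pet$, and the eight siblings of $W$ are children of $V\setminus W$.
If $W'\ne U$, these eight have equal heights, whereas a marked shore has at most six children of any one height.
If $W'=U$, then at least two siblings have height $6$.
They are adjacent to $V\setminus U$ because $U$ is marked, and adjacent to $W$ because $V\setminus W$ is marked.
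This gives a 4-cycle in $\Pet$, which is impossible.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:parity}]
Let $M$ be the graph obtained from $G$ by contracting each cell of $U$ to a vertex, and $V\setminus U$ to a vertex $o$.
We claim that a cycle of $M$ through $o$ which meets a descendant $W$ of height $h$ visits at least $2^h$ cells in $W$.
Such a cycle uses two edges of $\delta(W)$.
If $h>0$, these end in different children of $W$, since the piece of $W$ is simple, and the claim follows by induction.
All children of $U$ have height at least $6$, so every cycle of $M$ through $o$ has length at least 64.

Assign a vertex $\mu_i$ of $M$ to each $T_i$.
If $T_i$ is inside $U$, let $\mu_i$ be a cell containing one of its shores, using Lemma~\ref{lem:deep}.
Otherwise, by Lemma~\ref{lem:cross}, one of its shores is disjoint from $U$, and we put $\mu_i=o$.
In either case every edge of $T_i$ has an end in $\mu_i$.
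So whenever $\mu_i\ne\mu_{i+1}$, the edge $e_i$ joins these two vertices of $M$.
Omitting the other steps, we obtain a closed walk in $M$ of length less than 64.

Since $a$ joins $o$ to a cell, the indices counted in the statement are exactly the steps at which this walk traverses $a$.
The edges traversed an odd number of times form an edge-disjoint union of cycles, each of length less than 64.
None of these passes through $o$, so $a$ is traversed an even number of times.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigidity}]
For (1), put $a=\phi(e)$, and let $\mathcal C$ be the chain of Definition~\ref{defn:next} for $U_u$ and $a$.
Let $Z$ be a marked shore with $a\in\delta(Z)$, and let $W\in\mathcal C$.
If $a^-\in Z$, then $\delta(W)$ is inside $Z$ iff $W\subsetneq Z$.
If $a^+\in Z$, then $\delta(W)$ is inside $Z$ iff $W\supsetneq V\setminus Z$.
So each such $Z$ divides $\mathcal C$ into an initial and a final segment.
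The classes of the relation ``not separated'' are therefore intervals of $\mathcal C$, which we call \emph{blocks}.
Moreover:
\begin{equation}\tag{ends}\label{eq:ends}
\begin{array}{l}
\text{if } a^-\in Z, \text{ then } Z \text{ is the least member of its block;}\\
\text{if } a^+\in Z, \text{ then } V\setminus Z \text{ is the greatest member of its block.}
\end{array}
\end{equation}

An \emph{incidence} is a pair $(x,e')$, where $e'$ is an edge of $H$ with $\phi(e')=a$ and $x$ is one of its ends.
We place it at whichever of $U_x$ and $V\setminus U_x$ belongs to $\mathcal C$.
Let $C$ be a cycle of $H$, and consider the incidences with $e'$ on $C$.
Their total number is even, as each such edge has two ends.
Apply Lemma~\ref{lem:parity} to the cuts $\delta(U_x)$ around $C$.
It shows that, for each $Z$ as above, an even number of these incidences have $\delta(U_x)$ inside $Z$.
So both segments determined by $Z$ contain an even number of them.
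Every block is the difference of two nested initial segments, each of which is empty, all of $\mathcal C$, or determined by some $Z$.
Hence \emph{every block contains an even number of incidences of $C$.}

Let $(x,e')$ be any incidence in the block of $U_u$.
By \eqref{eq:ends}, either $U_x$ is the least member of the block, which is $U_u$, or $U_x=\nxt(U_u,a)$.
A shore has at most one mark, the marks of $H$ are distinct, and $\phi$ is injective on stars.
So each alternative is realized by at most one incidence, and the first is realized by $(u,e)$.
By parity, every cycle through $e$ contains an incidence $(x,e')$ realizing the second, and it is the same incidence for all these cycles.
Since $e$ is braced, $e'=e$.
Thus $x=v$ and $U_v=\nxt(U_u,a)$.

For (2), suppose that $V\setminus U_u$ has a mark.
By \eqref{eq:ends}, for every $a\in\delta(U_u)$ the shore $U_u$ is the greatest member of its block, so $\nxt(U_u,a)=V\setminus U_u$.
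By (1), two distinct neighbors of $u$ are then assigned the same shore.
This is impossible, since their marks differ.
\end{proof}

\section*{Section 5}

\begin{proof}[Proof of Lemma~\ref{lem:scheme}]
Let $K$ be the set of possible contents of a tape cell: a symbol, together with the state if the head is present.
Let $\square\in K$ be the blank, and let $C_t(x)$ be the content of cell $x\in\Z$ at time $t$, the head starting at $0$ and halting configurations being repeated.
Then $C_t(x)=\square$ for $|x|>t$, and
$$C_{t+1}(x)=\gamma(C_t(x-1),C_t(x),C_t(x+1))$$
for a function $\gamma:K^3\to K$ computable from the machine.

Let $\Sigma$ be the disjoint union of $\{\#\}$, $K$ and $K^2$, and put $\#*\#=C_0(0)$.
For $l,r\in K$ put $l*r=(l,r)$.
For pairs put $(l,c)*(c',r)=\gamma(l,c,r)$.
When exactly one argument is $\#$, read it as $\square$ or $(\square,\square)$, to match the other.
Define the remaining products arbitrarily.
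Induction on $i+j$ gives
$$
\alpha(i,j)=\begin{cases}
C_t(i-t)&\text{if } i+j=2t,\\
(C_t(i-t-1),\,C_t(i-t))&\text{if } i+j=2t+1.
\end{cases}
$$
Let $\Stop$ consist of the elements of $K$ that contain a halting state.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lawful}]
Let $G$ be solid.
Call a 3-cut $T$ \emph{one-sided} if exactly one of its shores has a mark, and this is one of the marks that encode an address and two flags.
Write $U_T$ for that shore, and let $T$ inherit its address and flags.
For a marked shore $U$ and an address $\nu$, let $\step_\nu(U)$ be the shore with address $\nu$ among the shores $\nxt(U,a)$ for $a\in\delta(U)$, provided there is exactly one.
For a one-sided $T$ with address $(b,r,s)$, put
$$
\west(T)=\delta\bigl(\step_{(b,r-1,s)}\step_{(w,r,s)}U_T\bigr),\qquad
\south(T)=\delta\bigl(\step_{(b,r,s-1)}\step_{(w,r,s)}U_T\bigr).
$$
These are partial functions on 3-cuts, and they depend only on $G$.

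By induction on $x+y$, say that $T$ has \emph{position} $(x,y)\in\N^2$ if:
\begin{itemize}
\item $T$ is one-sided, and its flags are the truth values of $x=0$ and $y=0$;
\item when $x>0$, $\west(T)$ is defined and has position $(x-1,y)$;
\item when $y>0$, $\south(T)$ is defined and has position $(x,y-1)$.
\end{itemize}
A cut has at most one position.
Indeed, $x$ is the least number of applications of $\west$ that lead to a cut whose first flag is true, and similarly for $y$.
Label a cut by $\alpha(x,y)$ if it has position $(x,y)$, and by $\bot$ if it has none.

To check lawfulness, let $\phi:\Omega(i,j)^\sharp\to G$ be a morphism, and choose shores $U_v$ by Lemma~\ref{lem:marker}.
Let $v$ be a vertex with coordinates in $\{i-1,i\}\times\{j-1,j\}$.
By \eqref{eq:hex}, all three hexagons through $v$ lie in the window, so all three edges at $v$ are braced.
By Theorem~\ref{thm:rigidity}, the image of the star of $v$ is one-sided, with the address and flags of $v$.
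Also, the shores $\nxt(U_v,a)$ are those of the three neighbors of $v$, and these have distinct addresses.
Write $T$, $T'$, $T''$ and $T'''$ for the images of the stars of $b(i,j)$, $b(i-1,j)$, $b(i,j-1)$ and $b(i-1,j-1)$.
Passing through $w(i,j)$, $w(i-1,j)$ and $w(i,j-1)$, we find
$$\west(T)=T',\qquad \south(T)=T'',\qquad \south(T')=T'''=\west(T'').$$

Now suppose that the values $\sigma$ and $\sigma'$ of Definition~\ref{defn:lawful} are not $\bot$.
\begin{itemize}
\item If $i=j=0$, then $T$ has position $(0,0)$ and label $\#*\#$.
\item If $i=0<j$, then $T''$ has a position.
Its first flag is true, so this position is $(0,y)$ for some $y$.
Then $T$ has position $(0,y+1)$ and label $\#*\alpha(0,y)=\sigma*\sigma'$.
The case $j=0<i$ is symmetric.
\item If $i,j>0$, then $T'$ and $T''$ have positions $(x',y')$ and $(x'',y'')$.
The second flag of $T'$ and the first flag of $T''$ are false, so $y'>0$ and $x''>0$.
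Hence $T'''$ has position $(x',y'-1)$ and also position $(x''-1,y'')$.
By uniqueness, $x''=x'+1$ and $y''=y'-1$.
So $T$ has position $(x'+1,y')$, and its label is $\alpha(x',y')*\alpha(x'',y'')=\sigma*\sigma'$.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
Suppose that the scheme does not halt, and let $G$ be solid.
By Proposition~\ref{prop:lawful}, $G$ has a lawful labeling $\ell$ with no label in $\Stop$.
Let $Q$ and $\lambda$ be given by Theorem~\ref{thm:compress}.
Then $\lambda$ has no label in $\Stop$.
It is lawful, since for each morphism from the pattern of a window to $Q$ there is a morphism to $G$ giving the same labels.
So $Q$ is safe, and the $Q$-flow on $G$ is a $B_\Sigma$-flow.
By Corollary~\ref{cor:solid}, $B_\Sigma$ is universal.

Now suppose that $\alpha(i_0,j_0)\in\Stop$.
Choose a multiple $n$ of 4 with $n\ge\max(i_0,j_0)+4$.
Let $H$ be the quotient of the hexagonal lattice obtained by reading coordinates modulo $n$.
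Mark it as before, with the flags recording whether the coordinates vanish modulo $n$.
This is a simple, connected, bridgeless cubic graph.
We claim that the bridgeless graph $H^+$ of Lemma~\ref{lem:realize} has no $B_\Sigma$-flow.

By Observation~\ref{obs:sum}, such a flow would take its values in one safe set $Q$.
All triples of $H^\sharp$ are cuts of $H^+$, so the flow would be a morphism $f:H^\sharp\to Q$.
Let $\lambda$ be a lawful labeling of $Q$ with no label in $\Stop$.
For $0\le i\le i_0$ and $0\le j\le j_0$, the quotient map preserves the marks of $\Omega(i,j)$, by the choice of $n$.
It therefore induces a morphism $\Omega(i,j)^\sharp\to H^\sharp$, which we compose with $f$.
By lawfulness and induction on $i+j$, the image under $f$ of the star of $b(i,j)$ has label $\alpha(i,j)$.
At $(i_0,j_0)$ this label lies in $\Stop$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lift}]
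The set $\pi(\tilde B)$ is symmetric and does not contain zero.
The support of each coordinate of a $B$-flow is an edge-disjoint union of cycles.
Directing these cycles gives an integer flow with values $\pm1$ on that support and $0$ elsewhere.
So every $B$-flow lifts to a $\tilde B$-flow, and gives a $\pi(\tilde B)$-flow.

Conversely, take a $\pi(\tilde B)$-flow on a solid graph, and choose a preimage in $\tilde B$ for the value of each edge.
At each vertex, the signed sum of the three preimages lies in $\{-3,\dots,3\}^k$ and in the kernel of $\pi$, so it is zero.
Reducing modulo 2 gives a $B$-flow.
Now apply Corollary~\ref{cor:solid}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Each problem is in $\Pi^0_1$, since the required flow or coloring on any given graph can be looked for by a finite search.
Lemma~\ref{lem:scheme} and Theorem~\ref{thm:reduction} reduce the complement of the halting problem to (1).

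Proposition~\ref{prop:lift} reduces (1) to (3), taking $\pi$ to be reduction modulo $n$.
It also reduces (1) to (2), taking $\pi(x)=\sum_i4^ix_i$ and letting $S$ be the set of positive elements of $\pi(\tilde B)$.
The condition on the kernel holds because the first nonzero coordinate of a vector in it is divisible by 4.

Finally, two elements of $B\subseteq\F_2^k\setminus\{0\}$ lie in at most one triple, so $B$ is a partial Steiner triple system.
Colorings of bridgeless cubic graphs by this system are exactly $B$-flows.
With Corollary~\ref{cor:solid}, this reduces (1) to (4).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:logic}]
A computable bound would let us decide problem (2) of Theorem~\ref{thm:main} by checking finitely many graphs.
For the second part, the theory refutes every false instance, by verifying a counterexample.
Being consistent, it proves only true instances.
If it proved all of them, a search through its proofs would decide the problem.
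\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:typing}]
By \cite[\S\S3.3--3.4]{Z2018}, unitless linear terms with one free variable correspond to bridgeless rooted 3-valent maps with two boundary edges, namely the root and the free variable.
Under this correspondence subterms are edges, and typings in $\F_2^k$ are flows.
Leave aside the term consisting of a single variable, which only requires $B\ne\emptyset$.
A flow on such a map has equal values on the two boundary edges.
Joining them gives a bridgeless cubic graph with the same flows.
Every solid graph arises in this way, by choosing an embedding and cutting an edge.
By Corollary~\ref{cor:solid}, the stated property of $B$ is equivalent to universality, and Theorem~\ref{thm:main}(1) applies.
\end{proof}

\end{document}
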